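\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ten}{\otimes}
\newcommand{\fmod}{\mathrm{mod}}
\newcommand{\modbar}{\underline{\mathrm{mod}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hombar}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}

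\title{On monoidal stable equivalences between local Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Liu asked how two finite-dimensional Hopf algebras are related
if their stable module categories are equivalent as monoidal
triangulated categories. Their answers assume that the equivalence is
induced by an exact monoidal functor. We treat local Hopf algebras
without this assumption. They are gauge equivalent provided that an
explicit inequality on the radical layers holds, and in every prime
characteristic the conclusion fails without it. For finite unipotent
group schemes, a symmetric monoidal stable equivalence always forces
the group algebras to be isomorphic, and it determines the group scheme
apart from the groups of order $p$ and one explicit ambiguity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

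\begin{Definition} \label{mainDef}
Let $H$, $H'$ be finite-dimensional Hopf algebras over a field $k$.
A {\it monoidal stable equivalence} from $H$ to $H'$ is a $k$-linear
equivalence of triangulated categories
$$\Phi : \modbar(H)\to\modbar(H')$$
endowed with the structure of a strong monoidal functor. If $H$ and $H'$
are cocommutative, we call $\Phi$ {\it symmetric} if its monoidal
structure commutes with the flips of tensor factors.
\end{Definition}

Nothing is assumed about $\Phi$ coming from a functor between module
categories, or between enhancements of the stable categories.

Xu and Liu ask in \cite[\S 1]{XL} what the existence of a monoidal stable
equivalence implies about $H$ and $H'$. The strongest conclusion one can
hope for is that $H$ and $H'$ are {\it gauge equivalent}, which by
\cite[Theorem 2.2]{NS} means that $\fmod(H)$ and $\fmod(H')$ are
equivalent as $k$-linear monoidal categories. They prove this when $\Phi$
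is induced by an exact monoidal functor $\fmod(H)\to\fmod(H')$ and the
two non-semisimple algebras either are both basic, or have the same
dimension and no simple projective modules. Their proofs reduce to
\cite[Proposition 2.5]{Lin96}, for which the exact functor is needed.
For an abstract triangle equivalence preserving simple modules, Rickard
and Rouquier \cite{RR} recover the graded algebra associated with the
radical filtration. The corresponding question for derived categories is
considered in \cite{XZ}.

We study the question of Xu and Liu for arbitrary monoidal stable
equivalences between local Hopf algebras. Let $k$ be algebraically closed
of characteristic $p>0$, and let $H\neq k$ be a local Hopf algebra with
radical $J$. There are unique positive integers $w_1\leq\cdots\leq w_r$,
the {\it weights} of $H$, such that
$$\sum_{i\geq 0}\dim_k(J^i/J^{i+1})\,t^i=
\prod_{i=1}^r\frac{1-t^{pw_i}}{1-t^{w_i}}\ .$$
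They depend only on the algebra structure of $H$, and $\dim_k(H)=p^r$.

\begin{Theorem} \label{HopfThm}
Let $H\neq k$ be a finite-dimensional local Hopf algebra with weights
$w_1\leq\cdots\leq w_r$, and let $H'$ be a finite-dimensional Hopf algebra
without simple projective modules. Suppose that there is a monoidal
stable equivalence from $H$ to $H'$. The following hold.
\begin{enumerate}
\item[{\rm (i)}]
The algebra $H'$ is local, of the same dimension as $H$. There is an order
preserving bijection between the proper quotient Hopf algebras of $H$ and
those of $H'$ under which corresponding quotients are gauge equivalent.
\item[{\rm (ii)}]
If
\begin{equation} \label{ineq}
(p-1)(w_1+\cdots+w_r)>2(p+1)w_r\ ,
\end{equation}
then $H$ and $H'$ are gauge equivalent.
\end{enumerate}
\end{Theorem}

Statement (i) follows from Theorems \ref{lengthThm} and \ref{subcatThm},
and statement (ii) from Theorem \ref{GaloisThm}. The inequality
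\eqref{ineq} says that the largest weight does not dominate the others.
It holds whenever $r>6w_r$, so for a given largest weight it can fail in
only finitely many dimensions. It holds for the coordinate algebras of
all Frobenius kernels of smooth affine groups of dimension at least $7$;
see Corollary \ref{truncCor}.

The local cocommutative Hopf algebras are the group algebras $kG$ of the
finite unipotent group schemes $G$. For these we can dispense with
\eqref{ineq}. Denote by $\alpha_p$ the Frobenius kernel of the additive
group $\Ga$.

\begin{Theorem} \label{groupThm}
Let $G$, $G'$ be nontrivial finite unipotent group schemes over $k$.
Suppose that there is a symmetric monoidal stable equivalence from $kG$
to $kG'$. The following hold.
\begin{enumerate}
\item[{\rm (i)}]
The algebras $kG$ and $kG'$ are isomorphic.
\item[{\rm (ii)}]
The group schemes $G$ and $G'$ are isomorphic in each of the following
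cases.
\begin{enumerate}
\item[{\rm (a)}] Both are infinitesimal of height one.
\item[{\rm (b)}] We have $|G|>p$, and $G$ has either more than one minimal
normal subgroup, or one which is not isomorphic to $\alpha_p$.
\item[{\rm (c)}] The algebra $kG$ satisfies \eqref{ineq}.
\end{enumerate}
\end{enumerate}
\end{Theorem}

By case (a), finite-dimensional $p$-nilpotent restricted Lie algebras are
distinguished from each other by their stable module categories as
symmetric monoidal triangulated categories. Theorem \ref{twistThm}
describes how $G'$ arises from $G$ in the cases not covered by (ii).
The last result shows that the exact functor in \cite{XL} cannot simply be
omitted, even for local Hopf algebras of the same dimension.

\begin{Theorem} \label{orderpThm}
For every prime $p$ there is a symmetric monoidal stable equivalence
between the group algebras of $\alpha_p$ and $\Z/p$. These Hopf algebras
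are not gauge equivalent.
\end{Theorem}

Section \ref{smallSection} shows that a monoidal stable equivalence
restricts to equivalences between certain abelian subcategories of the
module categories. We use here the observation of Linckelmann
\cite[Theorems 1.3, 1.4]{Lin20} that the module categories of suitable
quotients of a selfinjective algebra embed fully into its stable category.
In Section \ref{GaloisSection} we transport the low degree part of the
multiplication of the dual Hopf algebra through such an equivalence, and
extend it to a bi-Galois object. Constructing Galois objects by deforming
a presentation is a technique from the theory of liftings of Hopf
algebras; see \cite{AAGMV}. Sections \ref{groupSection} and
\ref{orderpSection} contain the proofs of Theorems \ref{groupThm} and
\ref{orderpThm}, and Section \ref{examplesSection} has examples.

\begin{Remark}
These results do not answer the question of Xu and Liu in full. We say
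nothing about pairs of non-local Hopf algebras. For local Hopf algebras
which violate \eqref{ineq} and are not covered by Theorem \ref{groupThm},
we prove only Theorem \ref{HopfThm} (i). We also do not claim that the
equivalences of module categories constructed below induce the given
functor $\Phi$.
\end{Remark}

\begin{Notation} \label{notation}
The field $k$ is algebraically closed of characteristic $p>0$. Hopf
algebras and modules are finite-dimensional, and modules are left modules
unless specified otherwise. We write $\Hom^\pr_H(U,V)$ for the space of
homomorphisms factoring through a projective module, and $\Hombar_H(U,V)$
for the corresponding quotient of $\Hom_H(U,V)$. The stable category
$\modbar(H)$ is triangulated \cite{Hap}, with shift $\Sigma$, and
$\Ext^n_H(U,V)\cong\Hombar_H(U,\Sigma^nV)$ for $n>0$. A module is
{\it projective-free} if it has no nonzero projective summand. A
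homomorphism between projective-free modules which is invertible in
$\modbar(H)$ is an isomorphism. After replacing a stable equivalence and
its quasi-inverse by isomorphic functors, we may and will assume that
their values are projective-free.

Let $H\neq k$ be local, with radical $J$, and let $s=s(H)$ be the largest
integer with $J^s\neq0$. Then $J^s$ is the one-dimensional socle of $H$.
For a module $M$ denote by $d(M)$ the least $d\geq 0$ such that
$J^{d+1}M=0$. Thus $M$ is projective-free if and only if $d(M)<s$, and
subquotients of projective-free modules are projective-free. Since $J$ is
a Hopf ideal, we have
$$d(U\ten V)\leq d(U)+d(V)\ ,\qquad d(U^*)=d(U)\ .$$

The graded Hopf algebra $\gr(H)=\bigoplus_i J^i/J^{i+1}$ is generated by
primitive elements of degree $1$. By \cite[Theorem 6.11]{MM} it is the
restricted enveloping algebra of a graded restricted Lie algebra. The
weights of $H$ are the degrees of a homogeneous basis of this Lie algebra,
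and $s=(p-1)(w_1+\cdots+w_r)$. We set $O=H^*$ and $O_i=(J^{i+1})^\perp$.
Dualising the Poincar\'e--Birkhoff--Witt basis gives
\begin{equation} \label{grO}
\gr(O)=\bigoplus_i O_i/O_{i-1}\cong k[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)\ ,
\qquad \deg(x_i)=w_i\ .
\end{equation}
The formulas $(hf)(z)=f(zh)$ and $(fh)(z)=f(hz)$ define commuting left and
right $H$-module algebra structures on $O$. For either of them, $O$ is an
injective hull of $k$, and $O_i$ is the subspace annihilated by $J^{i+1}$.
We use primes for the corresponding objects attached to $H'$.
\end{Notation}

\section{Abelian subcategories preserved by monoidal stable equivalences}
\label{smallSection}

In this section and the next, $H\neq k$ is a local Hopf algebra, $H'$ is a
Hopf algebra without simple projective modules, and $\Phi$ is a monoidal
stable equivalence from $H$ to $H'$. The first theorem uses the monoidal
structure only through the isomorphism $\Phi(k)\cong k$. Arguments of this
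kind are familiar from \cite{RR}.

\begin{Theorem} \label{lengthThm}
The algebra $H'$ is local, and the following hold.
\begin{enumerate}
\item[{\rm (i)}]
For every projective-free $H$-module $M$ we have
$\dim_k\Phi(M)=\dim_k M$ and $d(\Phi(M))=d(M)$. Moreover,
$\dim_k H'=\dim_k H$ and $s(H')=s(H)$.
\item[{\rm (ii)}]
Let $0\to U\xrightarrow{f}V\xrightarrow{g}W\to0$ be an exact sequence of
projective-free $H$-modules, with connecting morphism $h:W\to\Sigma U$.
There is an exact sequence
$$0\to\Phi(U)\to\Phi(V)\to\Phi(W)\to0$$
whose maps represent $\Phi(f)$, $\Phi(g)$ and whose connecting morphism is
$\Phi(h)$.
\end{enumerate}
\end{Theorem}

The following lemma is a form of Linckelmann's embedding criterion
\cite[Theorem 1.3]{Lin20} adapted to tensor products.

\begin{Lemma} \label{prLemma}
Let $U$, $V$ be $H$-modules such that $V\ten U^*$ is projective-free. Then
$\Hom^\pr_H(U,V)=0$. This applies in particular if $d(U)+d(V)<s(H)$.
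\end{Lemma}

\begin{proof}
Suppose that $f:U\to V$ factors through a projective module $P$. The
adjoint map $k\to V\ten U^*$ factors through the free module $P\ten U^*$,
whose socle is $J^s(P\ten U^*)$. Its image therefore lies in
$J^s(V\ten U^*)=0$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{lengthThm}}]
Let $S$ be a simple $H'$-module. It is not projective, so $S\cong\Phi(M)$
for a nonzero projective-free module $M$. By Lemma \ref{prLemma} we have
$\Hombar_H(k,M)=\Hom_H(k,M)\neq0$. Hence $\Hombar_{H'}(k,S)\neq 0$ and
$S\cong k$. Thus $H'$ is local, and from now on the situation is symmetric
in $H$ and $H'$.

Consider a sequence as in (ii). The morphism $\Phi(h)$ is the connecting
morphism of an extension $0\to\Phi(U)\to E\to\Phi(W)\to0$. The exact
triangle of this extension is isomorphic to the image under $\Phi$ of the
triangle of the given sequence, by an isomorphism which is the identity on
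$\Phi(U)$ and $\Phi(W)$. In particular, $\Phi(V)$ is the projective-free
part of $E$, and
$$\dim_k\Phi(V)\leq\dim_k\Phi(U)+\dim_k\Phi(W)\ .$$
Taking $W=k$ and arguing by induction gives $\dim_k\Phi(M)\leq\dim_kM$ for
all projective-free $M$. By symmetry equality holds. It follows that
$\dim_kE=\dim_k\Phi(V)$. So $E$ is projective-free, and the stable
isomorphism $E\to\Phi(V)$ is represented by a module isomorphism. This
proves (ii).

Applying (ii) to $0\to JM\to M\to M/JM\to0$ shows by induction that
$d(\Phi(M))\leq d(M)$. Again equality follows by symmetry. Finally,
$\Phi(J)\cong J'$, as both modules are projective-free and stably
isomorphic to $\Sigma^{-1}k$. Since $\dim_kJ=\dim_kH-1$ and $d(J)=s(H)-1$,
this completes the proof of (i).
\end{proof}

By a {\it tensor subcategory} of $\fmod(H)$ we mean a full subcategory
which contains $k$ and is closed under isomorphisms, finite direct sums,
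subquotients, tensor products and duals. These are the subcategories
$\fmod(H/I)$, with $I$ a Hopf ideal. A tensor subcategory $\CD$ is proper
if and only if it does not contain the regular module, that is, if and only
if all its objects are projective-free. In that case
$\CD\to\modbar(H)$ is fully faithful by Lemma \ref{prLemma}.

\begin{Theorem} \label{subcatThm}
Let $\CD$ be a proper tensor subcategory of $\fmod(H)$. Denote by $\CD'$
the full subcategory of $\fmod(H')$ of all modules isomorphic to $\Phi(M)$
for some $M$ in $\CD$. The following hold.
\begin{enumerate}
\item[{\rm (i)}]
The assignment $\CD\mapsto\CD'$ is an order preserving bijection between
the proper tensor subcategories of $\fmod(H)$ and of $\fmod(H')$.
\item[{\rm (ii)}]
The functor $\Phi$ restricts to a $k$-linear monoidal equivalence
$\varphi:\CD\to\CD'$, which is symmetric if $\Phi$ is.
\item[{\rm (iii)}]
The functor $\varphi$ maps the kernel of
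$\Ext^2_\CD(k,k)\to\Ext^2_H(k,k)$ onto the kernel of
$\Ext^2_{\CD'}(k,k)\to\Ext^2_{H'}(k,k)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $M$, $N$ be in $\CD$. Theorem \ref{lengthThm} (ii), applied to a
quasi-inverse of $\Phi$, shows that the submodules and quotients of
$\Phi(M)$ are images of submodules and quotients of $M$, up to isomorphism.
The module $\Phi(M)\ten\Phi(N)$ is stably isomorphic to the projective-free
module $\Phi(M\ten N)$ and has the same dimension, so the two are
isomorphic. The projective-free modules $\Phi(M)^*$ and $\Phi(M^*)$ are
stably isomorphic, hence isomorphic. Thus $\CD'$ is a tensor subcategory,
and it is proper because its objects are projective-free. The same
construction for the quasi-inverse gives (i). Both $\CD$ and $\CD'$ embed
fully into the stable categories, which gives (ii).

An element of $\Ext^2_\CD(k,k)$ is the Yoneda product of two short exact
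sequences in $\CD$, with connecting morphisms $h_1:X\to\Sigma k$ and
$h_2:k\to\Sigma X$. Its image in $\Ext^2_H(k,k)$ vanishes if and only if
$\Sigma(h_1)\circ h_2=0$. Stable morphisms between objects of $\CD'$ have
unique representatives. So by Theorem \ref{lengthThm} (ii), the images of
the two sequences under $\varphi$ have connecting morphisms $\Phi(h_1)$ and
$\Phi(h_2)$. Statement (iii) follows.
\end{proof}

\section{Galois objects from monoidal stable equivalences}
\label{GaloisSection}

An {\it $O$-$O'$-bi-Galois object} is an algebra $A$ with commuting left
$O$-comodule algebra and right $O'$-comodule algebra structures, for each
of which $A$ is a Hopf--Galois extension of $k$. By Schauenburg
\cite[\S 5]{Sch}, cotensoring with such an algebra is a $k$-linear monoidal
equivalence between the categories of right comodules over $O$ and over
$O'$. Hence the next result implies Theorem \ref{HopfThm} (ii).

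\begin{Theorem} \label{GaloisThm}
Suppose that $H$ satisfies \eqref{ineq}. Then there is an
$O$-$O'$-bi-Galois object $A$. If $H$, $H'$ are cocommutative and $\Phi$ is
symmetric, then $A$ can be chosen to be commutative.
\end{Theorem}

For the rest of this section we assume \eqref{ineq} and set
$$m=(p+1)w_r\ .$$
Thus $2m<s(H)=s(H')$, and $m\geq 3w_r$.

\begin{Lemma} \label{starLemma}
There is a left action of $H'$ on $O_m$ which preserves all $O_i$ with
$i\leq m$, commutes with the right action of $H$, and has $k\cdot1$ as its
space of invariants. There are mutually compatible bilinear maps
$$O_i\times O_j\to O_{i+j}\ ,\qquad (a,b)\mapsto a*b\qquad (i+j\leq m)$$
with the following properties, where $a\in O_i$, $b\in O_j$, $c\in O_l$.
\begin{enumerate}
\item[{\rm (i)}] We have $1*a=a=a*1$ and $a*b-ab\in O_{i+j-1}$.
\item[{\rm (ii)}] If $i+j+l\leq m$, then $(a*b)*c=a*(b*c)$.
\item[{\rm (iii)}] For $h'\in H'$ and $h\in H$ we have
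$$h'(a*b)=\sum (h'_{(1)}a)*(h'_{(2)}b)\ ,\qquad
(a*b)h=\sum (ah_{(1)})*(bh_{(2)})\ .$$
\item[{\rm (iv)}] If $H$, $H'$ are cocommutative and $\Phi$ is symmetric,
then $a*b=b*a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Set $\CC=\fmod(H/J^{m+1})$ and $\CC'=\fmod(H'/J'^{\,m+1})$. Since
$2m<s(H)=s(H')$, Lemma \ref{prLemma} shows that these categories embed
fully into $\modbar(H)$ and $\modbar(H')$. By Theorem \ref{lengthThm},
$\Phi$ restricts to an equivalence $\varphi:\CC\to\CC'$. If
$d(U)+d(V)\leq m$, then $\varphi(U)\ten\varphi(V)$ and $\varphi(U\ten V)$
belong to $\CC'$. So the monoidal structure of $\Phi$ is represented by
unique isomorphisms of $H'$-modules
$$\sigma_{U,V}:\varphi(U)\ten\varphi(V)\to\varphi(U\ten V)\ .$$
They are natural in such pairs $(U,V)$, and they satisfy the associativity
axiom for triples with $d(U)+d(V)+d(W)\leq m$, because these identities can
be checked in $\modbar(H')$.

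The functor sending $U$ in $\CC$ to the vector space $\varphi(U)$ is exact,
hence represented by a projective $H/J^{m+1}$-module. This module has rank
one, since $\varphi(k)\cong k$. So we may identify $\varphi(U)$ with $U$ as
a vector space, naturally in $U$. After rescaling this identification, we
may assume that the unit constraint $k\to\varphi(k)$ is the identity. Every
$U$ in $\CC$ now carries an action of $H'$, and a linear map between objects
of $\CC$ is $H$-linear if and only if it is $H'$-linear. The $\sigma_{U,V}$
are linear automorphisms of $U\ten V$, equal to the identity if $U=k$ or
$V=k$.

Apply this to the left $H$-modules $O_i$ with $i\leq m$. The inclusions
between them and the right multiplications by elements of $H$ are
$H$-linear, hence $H'$-linear. The space of $H'$-invariants of $O_m$ is
$\Hom_H(k,O_m)=k\cdot 1$. The multiplication
$\mu:O_i\ten O_j\to O_{i+j}$ is $H$-linear. We define
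$$a*b=\mu(\sigma_{O_i,O_j}(a\ten b))\ .$$
By naturality of $\sigma$, this does not depend on the choice of $i$, $j$.

The element $1$ is a unit for $*$ because $\sigma_{k,U}$ and $\sigma_{U,k}$
are identity maps. The module $O_i/O_{i-1}$ is a direct sum of copies of
$k$. By naturality, $\sigma_{O_i,O_j}$ therefore induces the identity on
$O_i/O_{i-1}\ten O_j/O_{j-1}$. This proves (i). Naturality with respect to
$\mu$ gives
$$(a*b)*c=\mu(\mu\ten1)\,\sigma_{O_i\ten O_j,O_l}\,
(\sigma_{O_i,O_j}\ten1)(a\ten b\ten c)$$
and the analogous formula for $a*(b*c)$. So (ii) follows from the
associativity of $\mu$ and of $\sigma$. The first equation in (iii) states
that $\varphi(\mu)\circ\sigma_{O_i,O_j}$ is $H'$-linear. The second holds
for $\mu$, and $\sigma_{O_i,O_j}$ commutes with the tensor product of any
two right multiplications, by naturality. In the situation of (iv), $\mu$
is commutative and $\sigma$ commutes with the flips.
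\end{proof}

Let $A$ be the quotient of the tensor algebra of $O_m$ by the ideal
generated by $1_O-1$ and the elements $a\ten b-a*b$, where $a\in O_i$,
$b\in O_j$ and $i+j\leq m$. By Lemma \ref{starLemma} (iii), the span of
these elements is stable under both actions. Hence $A$ is a left
$H'$-module algebra and a right $H$-module algebra, and the two actions
commute. Choose $x_i\in O_{w_i}$ lifting the generators in \eqref{grO}.

\begin{Lemma} \label{basisLemma}
The monomials $x_1^{a_1}\cdots x_r^{a_r}$ with $0\leq a_i<p$ form a basis
of $A$. Let $A_n$ be the span of those with $\sum a_iw_i\leq n$. This
defines an algebra filtration, the canonical map $O_n\to A_n$ is bijective
for $n\leq m$, and there is an isomorphism of graded algebras
$\gr(A)\cong\gr(O)$ which is the identity in degrees at most $m$.
\end{Lemma}

\begin{proof}
Consider words in letters $X_1,\dots,X_r$, where $X_i$ has weight $w_i$.
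Call the words $X_1^{a_1}\cdots X_r^{a_r}$ with $0\leq a_i<p$ {\it ordered}.
By Lemma \ref{starLemma} (ii), a word $W$ of weight at most $m$ has a well
defined value $\ev(W)\in O_m$, obtained by multiplying the $x_i$ with $*$.
By Lemma \ref{starLemma} (i) and \eqref{grO}, the values of the ordered
words of weight at most $n$ form a basis of $O_n$, for $n\leq m$.

For $W=X_jX_i$ with $j>i$, and for $W=X_i^p$, let $f_W$ be the linear
combination of ordered words with the same value as $W$. In the first case
$f_W-X_iX_j$, and in the second case $f_W$, involves only words of smaller
weight than $W$. Order words by weight and then lexicographically, with
$X_1<\cdots<X_r$. This is a semigroup order satisfying the descending chain
condition, and all words in $f_W$ are smaller than $W$. The ordered words
are the irreducible words for the reductions $W\mapsto f_W$.

We apply Bergman's diamond lemma \cite[Theorem 1.2]{Ber}. The ambiguities
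are the overlaps
$$X_lX_jX_i\ \ (l>j>i),\qquad X_j^pX_i,\ \ X_jX_i^p\ \ (j>i),\qquad
X_i^{p+c}\ \ (0<c<p).$$
Apart from the last ones with $c>1$, they have weight at most $m$. On words
of weight at most $m$, reductions do not change values. So any two complete
reductions of such a word have the same value, and hence coincide. Thus
these ambiguities are resolvable. For the remaining ones, write $X=X_i$ and
$f=f_{X^p}$. We have
$$fX^c-X^cf=\sum_{a+b=c-1}X^a(fX-Xf)X^b\ .$$
Here $fX-Xf$ is a combination of words smaller than $X^{p+1}$, and it
reduces to zero. So these ambiguities are resolvable relative to the order.
The ordered words therefore form a basis of the algebra $B$ with generators
$X_i$ and relations $W=f_W$.

Let $\beta:O_m\to B$ be the linear map with $\beta(\ev(W))=W$ for all
ordered words of weight at most $m$. Since reductions preserve values, the
same formula holds for all words of weight at most $m$. Hence
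$\beta(a*b)=\beta(a)\beta(b)$ whenever $a*b$ is defined, and $\beta$ induces
a homomorphism $A\to B$. The relations of $B$ hold in $A$, and the $x_i$
generate $A$, so $X_i\mapsto x_i$ defines an inverse. The statements on the
filtration follow from the form of the $f_W$, together with \eqref{grO} and
Lemma \ref{starLemma} (i).
\end{proof}

\begin{Lemma} \label{invLemma}
The space of invariants of $A$ is $k\cdot 1$, both for the right action of
$H$ and for the left action of $H'$.
\end{Lemma}

\begin{proof}
For $h\in J$ we have $\Delta(h)-h\ten1-1\ten h\in J\ten J$, and
$O_nh\subseteq O_{n-1}$. It follows that $A_nh\subseteq A_{n-1}$, and that
$h$ induces derivations of degree $-1$ on both $\gr(A)$ and $\gr(O)$. These
derivations agree on the generators. So they correspond to each other under
the isomorphism in Lemma \ref{basisLemma}.

Let $n\geq 1$ and $f\in O_n\setminus O_{n-1}$. Then $f(J^n)\neq0$, so there
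is $h\in J$ with $fh\notin O_{n-2}$, where $O_{-1}=0$. By the first
paragraph the same statement holds for the filtration of $A$. Consequently,
$$\{a\in A\mid aJ=0\}=k\cdot 1\ ,\qquad
\{a\in A\mid aJ\subseteq k\cdot 1\}=A_1=O_1\ .$$
The first equation is the claim for $H$. The space $A^{H'}$ of
$H'$-invariants is a right $H$-submodule of $A$. If it were larger than
$k\cdot 1$, then $A^{H'}/k\cdot1$ would have a nonzero element annihilated
by $J$. By the second equation, $O_1$ would contain an $H'$-invariant
outside $k\cdot 1$, contrary to Lemma \ref{starLemma}.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{GaloisThm}}]
The two actions make $A$ a left $O$-comodule algebra and a right
$O'$-comodule algebra, with commuting coactions. By Lemma \ref{basisLemma}
and Theorem \ref{lengthThm}, we have $\dim_kA=p^r=\dim_kO'$. By Lemma
\ref{invLemma}, the $H'$-module $A$ has simple socle, so it embeds into
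$O'$. Thus there is an isomorphism of $O'$-comodules $\gamma:O'\to A$ with
$\gamma(1)=1$. The coradical of $O'$ is $k\cdot 1$, and hence $\gamma$ is
convolution invertible \cite[Lemma 5.2.10]{Mon}. So $A$ is a cleft
extension of $k$, and therefore a Galois extension
\cite[Theorem 8.2.4]{Mon}. The same argument applies to the coaction of
$O$. In the symmetric case the generators $x_i$ commute, by Lemma
\ref{starLemma} (iv).
\end{proof}\section{Monoidal stable equivalences for unipotent group schemes}
\label{groupSection}

We use the following standard facts on a finite unipotent group scheme $G$
over $k$; see \cite[Ch.~IV, \S 2]{DG}. Every minimal normal subgroup of $G$
is central and isomorphic to $\Z/p$ or $\alpha_p$. The finite subgroups of
$\Ga$ are of the form $\alpha_{p^a}\times(\Z/p)^b$, and those of order $p$
are the kernels of the maps $t\mapsto t^p-\lambda t$ with $\lambda\in k$.
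The group $H^2(G,k)=\Ext^2_{kG}(k,k)$ classifies the central extensions of
$G$ by $\Ga$; see \cite[Ch.~II, \S 3 and Ch.~III, \S 6]{DG}.

\begin{Theorem} \label{twistThm}
Let $G$, $G'$ be nontrivial finite unipotent group schemes, and let $\Phi$
be a symmetric monoidal stable equivalence from $kG$ to $kG'$. Then
$|G|=|G'|$, and one of the following holds.
\begin{enumerate}
\item[{\rm (i)}] We have $G\cong G'$.
\item[{\rm (ii)}] We have $|G|=p$.
\item[{\rm (iii)}] Each of $G$, $G'$ has a unique minimal normal subgroup,
and this is isomorphic to $\alpha_p$. There are a central extension
$$1\to\Ga\to E\xrightarrow{\ \pi\ }Q\to1$$
with $Q$ finite, a homomorphism $\psi:E\to\Ga$ restricting to
$t\mapsto t^p$ on $\Ga$, and a homomorphism $y:Q\to\Ga$, such that
$$G\cong\ker(\psi)\ ,\qquad G'\cong\ker(\psi+y\circ\pi)\ .$$
\end{enumerate}
\end{Theorem}

The tensor subcategories of $\fmod(kG)$ are the categories $\fmod(k(G/N))$,
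with $N$ normal in $G$. So Theorem \ref{subcatThm} gives an isomorphism of
posets $N\mapsto N'$ between the nontrivial normal subgroups of $G$ and of
$G'$, with symmetric monoidal equivalences
$\varphi:\fmod(k(G/N))\to\fmod(k(G'/N'))$. Denote by $\omega$, $\omega'$
the forgetful functors to vector spaces. The monoidal isomorphisms
$\omega\to\omega'\circ\varphi$ form a torsor under $G/N$
\cite[Theorem 3.2]{DM}, which has a point over the algebraically closed
field $k$. Any such point $\eta$ determines an isomorphism $G/N\cong G'/N'$
inducing $\varphi$, up to isomorphism of functors.

\begin{Lemma} \label{twoLemma}
In the situation of Theorem \ref{twistThm}, if $G$ has two different
minimal normal subgroups, then $G\cong G'$.
\end{Lemma}

\begin{proof}
Let $Z_1\neq Z_2$ be minimal normal subgroups, and set $N=Z_1Z_2$. Then
$Z_1'$, $Z_2'$ are different minimal normal subgroups of $G'$, and
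$N'=Z_1'Z_2'$. Choose monoidal isomorphisms
$\eta_i:\omega\to\omega'\circ\varphi$ on $\fmod(k(G/Z_i))$, for $i=1,2$.
Their restrictions to $\fmod(k(G/N))$ differ by an element of $(G/N)(k)$.
This element lifts to $(G/Z_2)(k)$, so we can modify $\eta_2$ to make the
restrictions agree. The resulting isomorphisms $G/Z_i\cong G'/Z_i'$ then
induce the same isomorphism $G/N\cong G'/N'$. As $Z_1\cap Z_2=1$, the
natural map
$$G\to G/Z_1\times_{G/N}G/Z_2$$
is a closed immersion, and it is an isomorphism by comparing orders. The
same holds for $G'$.
\end{proof}

\begin{Lemma} \label{inflLemma}
Let $Z$ be a minimal normal subgroup of a finite unipotent group scheme
$G$, and set $Q=G/Z$. Choose an embedding $\iota:Z\to\Ga$. Let
$e\in H^2(Q,k)$ be the class of the pushout of the extension
$1\to Z\to G\to Q\to1$ along $\iota$. Then the kernel of the inflation map
$H^2(Q,k)\to H^2(G,k)$ is $k\cdot e$.
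\end{Lemma}

\begin{proof}
Let $E_c$ be the central extension with class $c\in H^2(Q,k)$. The
inflation of $c$ vanishes if and only if $G\to Q$ lifts to a homomorphism
$G\to E_c$. This happens if and only if $E_c$ is the pushout of $G$ along
some homomorphism $Z\to\Ga$. The result follows from
$\Hom(Z,\Ga)=k\cdot\iota$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{twistThm}}]
The orders agree by Theorem \ref{lengthThm}. By Lemma \ref{twoLemma} we may
assume that $|G|>p$ and that $G$ has a unique minimal normal subgroup $Z$.
Then $Z'$ is the unique minimal normal subgroup of $G'$. Identify
$Q=G/Z$ with $G'/Z'$ through an isomorphism inducing $\varphi$. Choose
$\iota$, $\iota'$ and define $e,e'\in H^2(Q,k)$ as in Lemma
\ref{inflLemma}. That lemma and Theorem \ref{subcatThm} (iii) give
$k\cdot e=k\cdot e'$.

Suppose that $e=0$. Then $\iota$ extends to a homomorphism $G\to\Ga$. Its
kernel is a normal subgroup not containing $Z$, so it is trivial. A finite
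subgroup of $\Ga$ of order greater than $p$ with a unique minimal subgroup
is of the form $\alpha_{p^a}$. Since $e'=0$, this applies to $G'$ too, and
so $G\cong G'$.

Suppose now that $e\neq0$. After multiplying $\iota'$ by a nonzero scalar,
we have $e=e'$. Thus $G$ and $G'$ are subgroups of one nonsplit central
extension $E$ of $Q$ by $\Ga$, with $E=G\cdot\Ga=G'\cdot\Ga$. Let
$\pi:E\to Q$ be the projection. The intersections of $G$ and $G'$ with $\Ga$
are the kernels of $t\mapsto t^p-\lambda t$ and $t\mapsto t^p-\lambda't$,
for some $\lambda,\lambda'\in k$. These two maps extend to homomorphisms
$\psi,\psi':E\to\Ga$ with kernels $G$ and $G'$. The restriction of
$\psi'-\psi$ to $\Ga$ is multiplication by $\lambda-\lambda'$. As the
extension does not split, $\lambda=\lambda'$. Hence
$\psi'=\psi+y\circ\pi$ for some $y\in\Hom(Q,\Ga)$. If $\lambda=0$, we are in
case (iii).

Suppose that $\lambda\neq0$. The map $v\mapsto v^p-\lambda v$ on the
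finite-dimensional space $\Hom(Q,\Ga)$ is an endomorphism of a vector group
with invertible differential, so it is surjective. Write $y=v^p-\lambda v$.
The automorphism $\theta(z)=z\cdot v(\pi(z))$ of $E$ satisfies
$\psi\circ\theta=\psi'$. It therefore maps $G'$ isomorphically onto $G$.
\end{proof}

\begin{Proposition} \label{algProp}
Let $G$, $G'$ be as in Theorem \ref{twistThm} {\rm (iii)}. Then $kG$ and
$kG'$ are isomorphic as algebras. If $G$ and $G'$ both have height one, then
$G\cong G'$.
\end{Proposition}

\begin{proof}
Regard $G$, $G'$ as subgroups of $E$. Both map onto $Q$ and meet $\Ga$ in
$Z=\alpha_p$. Set $E_0=\psi^{-1}(y(Q))$ and $T=E_0\cap\Ga$. These are finite
group schemes, and $E_0$ contains $G$ and $G'$. Hence $E_0=GT=G'T$, with $T$
central. Multiplication gives surjective homomorphisms of $kT$-algebras
$$kG\ten_{kZ}kT\to kE_0\ ,\qquad kG'\ten_{kZ}kT\to kE_0\ .$$
They are bijective, since $kT$ is free over $kZ$ and all three algebras have
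dimension $|Q|\,|T|$.

Write $T=\alpha_{p^a}\times(\Z/p)^b$. The group algebra of $\alpha_{p^a}$ is
$k[u_0,\dots,u_{a-1}]/(u_0^p,\dots,u_{a-1}^p)$, and $kZ$ is the subalgebra
generated by $u_0$. So the inclusion $kZ\to kT$ has an algebra retraction.
Base change along it yields
$$kG\cong kE_0\ten_{kT}kZ\cong kG'\ .$$

The Frobenius kernel of $E$ meets $\Ga$ in $\alpha_p$, so its order is at
most $p|Q|=|G|=|G'|$. If $G$ and $G'$ have height one, they are contained in
this kernel, and hence both are equal to it.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{groupThm}}]
The group algebras of $\Z/p$ and $\alpha_p$ are both isomorphic to
$k[u]/(u^p)$, and only $\alpha_p$ has height one. So statement (i) and the
cases (a), (b) of (ii) follow from Theorem \ref{twistThm} and Proposition
\ref{algProp}. In case (c), Theorem \ref{GaloisThm} provides a commutative
bi-Galois object $A$. Then $\mathrm{Spec}(A)$ is a $G$-$G'$-bitorsor. It has
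a $k$-rational point, and any such point determines an isomorphism
$G\cong G'$.
\end{proof}

\section{The unipotent group schemes of order $p$}
\label{orderpSection}

Set $R=k[u]/(u^p)$. The group algebra of $\alpha_p$ is $R$ with
$\Delta(u)=x+y$, where $x=u\ten1$ and $y=1\ten u$. We identify the group
algebra of $\Z/p=\langle g\rangle$ with $R$ through the truncated logarithm
$u=\sum_{i=1}^{p-1}(-1)^{i-1}(g-1)^i/i$. Its coproduct is then
$$\Delta(u)=F(x,y)\ ,\qquad F(x,y)-x-y\in(x,y)^p\ .$$
We write $\ten$ and $\ten_F$ for the two tensor products of $R$-modules.

\begin{Theorem} \label{identityThm}
The identity functor of $\modbar(R)$ admits a symmetric monoidal structure
as a functor from $(\modbar(R),\ten)$ to $(\modbar(R),\ten_F)$.
\end{Theorem}

Give $u$ degree $2$. For $1\leq a\leq p$ let $V_a$ be the module $R/(u^a)$,
placed in degrees $1-a,3-a,\dots,a-1$. Denote by $\CG$ the class of graded
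modules $X=X^0\oplus P$, where $X^0$ is a direct sum of modules $V_a$ with
$a<p$, and $P$ is graded free. Let $i_0:X^0\to X$ and $\pi_0:X\to X^0$ be
the inclusion and projection. Every $R$-module underlies an object of $\CG$.

The class $\CG$ is closed under $\ten$. This is clear for $p=2$. For odd $p$
it follows from the Clebsch--Gordan formula
$V_2\ten V_a\cong V_{a-1}\oplus V_{a+1}$ for $1\leq a<p$, with $V_0=0$.
Indeed, this formula shows that $\CG$ is closed under $V_2\ten-$, and that
each $V_a$ is a graded summand of a tensor power of $V_2$.

Call a linear map between graded spaces {\it nonnegative} if its homogeneous
components have degree at least $0$. Every homomorphism $V_a\to V_b$ is
nonnegative. So every stable morphism between objects of $\CG$ has a
nonnegative representative. Set $N=2p-2$, and write $f\equiv f_0$ if the
components of $f-f_0$ have degree at least $N$. A {\it perturbation} of
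$X$ in $\CG$ is an $R$-module $\tilde X$ with the same underlying space, on
which $u$ acts by an operator $\tilde u$ such that the components of
$\tilde u-u$ have degree at least $N+2$.

\begin{Lemma} \label{pertLemma}
For every perturbation $\tilde X$ of an object $X$ of $\CG$ there is a
stable isomorphism $\theta_{\tilde X}:X\to\tilde X$, represented by a
homomorphism congruent to $i_0\pi_0$, with the following property. If
$f:\tilde X\to\tilde Y$ and $f_0:X\to Y$ are $R$-linear, $f_0$ is
nonnegative and $f\equiv f_0$, then
$f\circ\theta_{\tilde X}=\theta_{\tilde Y}\circ f_0$ in $\modbar(R)$.
\end{Lemma}

\begin{proof}
We construct $R$-linear maps $i:X^0\to\tilde X$ and $\pi:\tilde X\to X^0$
such that $i\equiv i_0$, $\pi\equiv\pi_0$, $\pi i=1$, and $\ker(\pi)$ is
free. Choose a homogeneous $R$-basis of $P$. Consider the linear map which
is the identity on $X^0$ and sends $u^jv$ to $\tilde u^jv$, for each basis
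element $v$ and $0\leq j<p$. It is congruent to the identity, hence
invertible. After conjugating $\tilde u$ by it, we may assume that
$\tilde u=u$ on $P$.

The module $X^0$ lies in degrees from $2-p$ to $p-2$, so it has no nonzero
linear endomorphism of degree at least $N$. Hence $\tilde u$ and $u$ induce
the same operator on $X/P$, and we may take $\pi=\pi_0$. Let $v$ be the
homogeneous generator of one of the summands $V_a$ of $X^0$. The element
$\tilde u^av$ lies in $P$, is annihilated by $u^{p-a}$, and has components
of degree at least $\deg(v)+2a+N$. Since $P$ is graded free, we have
$\tilde u^av=u^aw$ for some $w\in P$ with components of degree at least
$\deg(v)+N$. Setting $i(u^jv)=\tilde u^j(v-w)$ defines $i$ as required.

Let $\theta_{\tilde X}$ be the class of $i\pi_0$. For $f$, $f_0$ as in the
statement we have $\pi fi\equiv\pi_0f_0i_0$. These are maps from $X^0$ to
$Y^0$, so they are equal for degree reasons. As $i\pi$ and $i_0\pi_0$ are
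identities in $\modbar(R)$, the result follows.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{identityThm}}]
It suffices to work with objects $U$, $V$, $W$ of $\CG$. The module
$U\ten_FV$ is a perturbation of $U\ten V$. Let
$\theta_{U,V}:U\ten V\to U\ten_FV$ be the stable isomorphism from Lemma
\ref{pertLemma}. Applying the lemma with $f=f_0$ a tensor product of
nonnegative homomorphisms shows that $\theta$ is natural. Applying it to
the flip shows that $\theta$ is compatible with the symmetries. If $U=k$ or
$V=k$, then the perturbation is trivial and $\theta_{U,V}$ is the identity.

The modules $(U\ten V)\ten_FW$ and $\tilde X=U\ten_FV\ten_FW$ are
perturbations of $X=U\ten V\ten W$. The morphism $\theta_{U,V}\ten1$ between
them is represented by a map congruent to $i_0\pi_0\ten1$, which is the
identity of $X$ in $\modbar(R)$. By Lemma \ref{pertLemma},
$$(\theta_{U,V}\ten1)\circ\theta_{U\ten V,W}=\theta_{\tilde X}\ .$$
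In the same way, $(1\ten\theta_{V,W})\circ\theta_{U,V\ten W}=
\theta_{\tilde X}$. This is the associativity axiom.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{orderpThm}}]
The triangulated structure of $\modbar(R)$ depends only on the algebra $R$.
So Theorem \ref{identityThm} gives the required equivalence. A gauge
transformation conjugates the coproduct by an invertible element of
$R\ten R$, and hence leaves it unchanged. Gauge equivalent Hopf algebra
structures on $R$ are therefore isomorphic. But $k(\Z/p)$ has $p$ grouplike
elements, while $k\alpha_p$ has only one.
\end{proof}

\section{Examples and further remarks}
\label{examplesSection}

A truncated polynomial algebra carries many Hopf algebra structures. They
all have the same triangulated stable category, but their tensor products
can behave differently; see \cite{CI}. With enough variables, the stable
tensor product determines the Hopf algebra.

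\begin{Corollary} \label{truncCor}
Let $H$ be a Hopf algebra whose underlying algebra is
$$k[x_1,\dots,x_d]/(x_1^{p^n},\dots,x_d^{p^n})\ ,\qquad d\geq 7,\ n\geq 1\ ;$$
for instance, the coordinate algebra of the $n$-th Frobenius kernel of a
smooth affine group of dimension $d$. Let $H'$ be a Hopf algebra without
simple projective modules. If there is a monoidal stable equivalence from
$H$ to $H'$, then $H\cong H'$ as Hopf algebras.
\end{Corollary}

\begin{proof}
The weights of $H$ are $1,p,\dots,p^{n-1}$, each occurring $d$ times. We have
$$d(p^n-1)\geq7(p-1)p^{n-1}>2(p+1)p^{n-1}\ ,$$
so \eqref{ineq} holds. By Theorem \ref{HopfThm}, $H'$ is gauge equivalent to
$H$. Since $H$ is commutative, gauge transformations do not change its
coproduct.
\end{proof}

\begin{Example}
Let $H$ be the restricted enveloping algebra of the Lie algebra of strictly
upper triangular $n\times n$ matrices. For $1\leq i<n$ the weight $i$ occurs
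$n-i$ times. The sum of the weights is $(n^3-n)/6$, and the largest is
$n-1$. Thus \eqref{ineq} holds for every $p$ once $n\geq6$. In that range
Theorem \ref{HopfThm} (ii) applies to all Hopf algebra structures on the
algebra $H$, cocommutative or not.
\end{Example}

\begin{Example}
Theorem \ref{HopfThm} (i) needs the assumption that $H'$ has no simple
projective modules. For $p=2$, the algebra $kS_3$ is the product of
$k(\Z/2)$ and a matrix algebra, and restriction from $S_3$ to a subgroup of
order $2$ is a symmetric monoidal stable equivalence.
\end{Example}

\begin{Remark}
Theorem \ref{orderpThm} shows that case (ii) of Theorem \ref{twistThm}
occurs with $G\not\cong G'$. We do not know whether the same is true of case
(iii). By Theorem \ref{groupThm}, such a pair would have isomorphic group
algebras violating \eqref{ineq}, and at least one of the two group schemes
would not be of height one.
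\end{Remark}

\end{document}
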